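\documentclass[a4paper]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[small]{titlesec}

\theoremstyle{change} \allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SSp}{\mathrm{Sp}}
\newcommand{\OF}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\P}{\mathfrak{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\AI}{\mathcal{AI}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
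\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}

\newtheorem{theorem}{Theorem.}[subsection]
\newtheorem{lemma}[theorem]{Lemma.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large A Short Proof of the Integral Representation\\[0.5ex]
for $\GSp_4\times\GL_2$ at Square-Free Level}

\vspace{3ex}
\begin{minipage}{75ex}
{\sc Abstract.} Pitale and Schmidt evaluated Furusawa's zeta integral for
$\GSp_4\times\GL_2$ when the $\GL_2$ representation is an unramified twist of
the Steinberg representation. They deduced an integral representation for the
twist of a Siegel eigenform by a Maa{\ss} form of square-free level. We give a
short proof of both results, with the same vectors and the same constants.
Averaging the section over $\GSp_4(\OF)$ reduces the ramified calculation to
counting the units in a ring with $q^2$ elements. The formulas of Sugano and
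Furusawa quoted in earlier proofs are derived along the way from two Hecke
relations.
\end{minipage}
\end{center}

\section{Introduction}
Let $\pi$ and $\tau$ be cuspidal automorphic representations of $\GSp_4(\A)$
and $\GL_2(\A)$. Furusawa \cite{Fu} found an integral for the degree eight
$L$-function $L(s,\pi\times\tau)$ which does not require $\pi$ to be generic,
and which therefore applies to holomorphic Siegel modular forms. He uses $\tau$
to build an Eisenstein series $E(g,s)$ on the group $\GU(2,2)$ of a quadratic
extension $L$, and pairs it with a cusp form $\phi$ in $\pi$:
\begin{equation}\label{globalZ}
 Z(s)=\int\limits_{\A^\times\GSp_4(\Q)\backslash\GSp_4(\A)}E(h,s)\bar\phi(h)\,dh.
\end{equation}
After unfolding, this is a product of local integrals
\begin{equation}\label{localZ}
 \int\limits_{R\backslash\GSp_4(F)}W^\#(\eta h,s)B(h)\,dh,
\end{equation}
where $B$ is a Bessel function for $\pi$ and $W^\#$ comes from the section
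defining $E$. Furusawa computed (\ref{localZ}) for unramified data and for
holomorphic discrete series of equal weights. The following two theorems are
due to Pitale and Schmidt \cite[Theorems 3.9.1 and 5.3.1]{PS1}. The vectors and
measures are specified in the body of the paper.

\vspace{1ex}
{\bf Theorem 1.} \emph{Let $F$ be a $p$-adic field with $q$ elements in its
residue field. Let $B$ be the spherical Bessel function, with character
$\Lambda$ and with $B(1)=1$, of an unramified irreducible representation $\pi$
of $\GSp_4(F)$. Let $\tau$ be an unramified twist of the Steinberg
representation, and let $W^\#$ be as in Sect.\ \ref{sectionsec}. Then
(\ref{localZ}) equals
$$
 \frac{q(q-1)}{(q+1)(q^4-1)}\Big(1-\Big(\frac L\p\Big)q^{-1}\Big)
 \frac{L(3s+\frac12,\tilde\pi\times\tilde\tau)}
 {L(3s+1,\tau\times\AI(\Lambda)\times\chi|_{F^\times})}.
$$}

{\bf Theorem 2.} \emph{Let $\Phi$ be a Siegel cusp form of weight $l$ for
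$\SSp_4(\Z)$ which is a Hecke eigenform, and let $\Psi$ be a Maa{\ss} newform
of square-free level $N$. Under the hypotheses of \cite{PS1}, recalled in Sect.\
\ref{globaldatasec},
$$
 Z(s)=\kappa_\infty\kappa_N\,\frac{L(3s+\frac12,\pi_\Phi\times\tau_\Psi)}
 {\zeta(6s+1)L(3s+1,\tau_\Psi\times\AI(\Lambda))},
$$
with the explicit non-zero factors $\kappa_\infty$ and $\kappa_N$ of Theorem
\ref{globalthm}.}

\vspace{1ex}
The difficulty in Theorem 1 is that $W^\#$ is not invariant under
$K=\GSp_4(\OF)$. In \cite[Sects.\ 3.5--3.9]{PS1} the group $K$ is cut into eight
families of double cosets. These are tested against the support of $W^\#$, their
overlaps are found by matrix identities, and their volumes are computed. In the
end most of the surviving terms cancel. The independent work of Saha \cite{Sa}
for inert primes, and the higher conductor case \cite{PS2}, follow the same
pattern. The simplest treatment known to us is that of \cite{PS3}, taken up in
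\cite{PSS}. It covers every ramified $\tau$ by changing to a $K$-invariant
section. To construct that section one classifies the double cosets
$P\backslash\GU(2,2)/K\Gamma(\P^r)$, with a separate argument for split $L$,
and develops a newform theory for the induced representation. Sugano's formula
\cite{Su} for $B$ is then quoted, as is Furusawa's unramified calculation.

We owe to \cite{PS3} the insight that $K$-invariant sections are the natural
ones. Our observation is that none has to be constructed. Since $B$ is
spherical, the integral depends on the section only through a sequence of
$K$-averages $v_0,v_1,\ldots$, which are vectors in $\tau$. For $m>0$ the vector
$v_m$ is fixed by $\SL_2(\OF)$, so it is zero. The vector $v_0$ is the newform
times the probability that one row of a matrix has a prescribed shape modulo
$\p$, and this probability is the constant in Theorem 1. This is Lemma
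\ref{averagelemma}. It replaces all the ramified double coset and volume
calculations, and it treats inert, ramified and split $L$ together.

A reader who grants the results of Sugano and Furusawa, as the earlier proofs
do, can skip the proof of Lemma \ref{bessellemma} and all of Sect.\
\ref{unramsec}. We include them to show that no long computation lies behind
these results either. Using Hecke relations to sum Fourier coefficients or
Bessel functions is the method of Andrianov \cite{An} and Sugano \cite{Su}. The
substitution by which we avoid Sugano's two-variable formula is an instance of
the kernel method of enumerative combinatorics; see \cite{BP}.

Apart from standard structure theory, we quote Furusawa's unfolding, the
expression of a Bessel period through Fourier coefficients, the coset
representatives of two Hecke operators, the values of $\GL_2$ newforms, and one
classical Mellin transform. Each is stated where it is used. No result of
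\cite{PS1,PS2,PS3,PSS} is needed.

Notation is fixed in Sect.\ \ref{setupsec}, and Theorem 1 is proved in Sect.\
\ref{nonarchsec}. In Sect.\ \ref{archsec} we compute the real integral. This is
the calculation of \cite{Fu,PS1}, in coordinates that make a case distinction on
the discriminant unnecessary. Theorem 2 follows in Sect.\ \ref{globalsec}.

\section{General setup}\label{setupsec}
In this section $F$ is a $p$-adic field or $\R$. Take $a,b,c\in F$ with $c\ne0$
and $d=b^2-4ac\neq0$, and put $S=\mat{a}{b/2}{b/2}{c}$. Let $L=F[\sqrt d\,]$ be
the corresponding quadratic algebra, which is a field or $F\oplus F$. Its
conjugation is $x\mapsto\bar x$ and its norm is $N$. Put
$\alpha=(b+\sqrt d)/2c$.

\subsection{The unitary group and the Bessel subgroup}
With $J=\mat{0}{1_2}{-1_2}{0}$, let
$$
 G=\{g\in\GL_4(L):\ {}^t\bar gJg=\mu(g)J,\ \mu(g)\in F^\times\},\qquad
 H=G\cap\GL_4(F)=\GSp_4(F).
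$$
We write
$$
 \mm(A,\mu)=\begin{bmatrix}A&0\\0&\mu\,{}^t\!\bar A^{-1}\end{bmatrix},\qquad
 \uu(X)=\begin{bmatrix}1_2&X\\0&1_2\end{bmatrix},\qquad
 \eta=\mm(\mat{1}{0}{\alpha}{1},1).
$$
Identify a column $x\in F^2$ with $(\alpha,1)x\in L$. The quadratic form
${}^txSx$ becomes $cN$. Multiplication by $\zeta\in L^\times$ becomes a matrix
$t_\zeta\in\GL_2(F)$, with
\begin{equation}\label{tzeta}
 (\alpha,1)t_\zeta=\zeta(\alpha,1),\qquad\det t_\zeta=N(\zeta).
\end{equation}
Let $T\cong L^\times$ be the group of all $\mm(t_\zeta,N(\zeta))$, let $U$ be the
group of all $\uu(X)$ with $X\in M_2(F)$ symmetric, and let $R=TU$. Given a
non-trivial character $\psi$ of $F$, put $\theta(\uu(X))=\psi(\tr(SX))$. A
\emph{Bessel function} for a character $\Lambda$ of $L^\times$ is a function $B$
on $H$ with $B(tuh)=\Lambda(t)\theta(u)B(h)$ for $t\in T$ and $u\in U$.

\subsection{Parabolic induction and the local integral}
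Let $P\subset G$ be the stabilizer of the line through the first basis vector.
An element $p\in P$ has third row $(0,0,*,0)$, and
$p\mapsto p'=\mat{p_{22}}{p_{24}}{p_{42}}{p_{44}}$ is a homomorphism to
$\GU(1,1)$. The equation defining $\GU(1,1)$ can be written
$\bar g=(\mu(g)/\det g)g$. By Hilbert 90, $\GU(1,1)=L^\times\GL_2(F)$.

Let $\tau$ be a generic irreducible representation of $\GL_2(F)$, realized in
its Whittaker model $V_\tau$ for the character $x\mapsto\psi(-cx)$. Extend its
central character $\omega_\tau$ to a character $\chi_0$ of $L^\times$, and
extend $\tau$ to $\GU(1,1)$ by letting $L^\times$ act through $\chi_0$. Put
$\chi(\zeta)=(\Lambda\chi_0)(\bar\zeta)^{-1}$ and
$$
 \rho_s(p)=|N(p_{11})/\mu(p)|^{3s+3/2}\,\chi(p_{11})\,\tau(p').
$$
A \emph{section} is a smooth function $f:G\to V_\tau$ with
$f(pg)=\rho_s(p)f(g)$. We attach to it the scalar function $W^\#(g,s)=f(g)(1)$.

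If $t\in T$ corresponds to $\zeta$, then (\ref{tzeta}) gives
\begin{equation}\label{Tequiv}
 \eta t\eta^{-1}=\mm(\mat{\bar\zeta}{*}{0}{\zeta},N(\zeta)),\qquad\text{hence}\qquad
 f(\eta tg)=\Lambda(t)^{-1}f(\eta g).
\end{equation}
Similarly, $\eta\uu(X)\eta^{-1}=\uu(X')$ with
$X'_{22}=(\alpha,1)X\,{}^t(\bar\alpha,1)=\tr(SX)/c$. Hence
$W^\#(\eta ug,s)=\theta(u)^{-1}W^\#(\eta g,s)$ for $u\in U$. The integrand of
(\ref{localZ}) is therefore left $R$-invariant. In the next two sections $Z(s)$
denotes the local integral (\ref{localZ}).

\section{Local non-archimedean theory}\label{nonarchsec}
\subsection{Setup}\label{latticesec}
Let $F$ be $p$-adic, with integers $\OF$, maximal ideal $\p=\varpi\OF$ and
$q=|\OF/\p|$, and let $\psi$ have conductor $\OF$. As in \cite{PS1}, suppose that
$a,b\in\OF$, that $c\in\OF^\times$, and that $d$ generates the discriminant of
$L/F$. Then $\alpha$ is integral and $(\alpha-\bar\alpha)^2=d/c^2$, so the
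maximal order is $\OF_L=\OF+\OF\alpha$. Put $\P=\p\OF_L$. Let
$\eps=\big(\frac L\p\big)$ be $-1$, $0$ or $1$ for $L$ inert, ramified or split.
The ring $\OF_L$ has $1+\eps$ ideals of index $q$, and
$$
 |(\OF_L/\P)^\times|=(q-1)(q-\eps).
$$
The order $\OF_m=\OF+\p^m\alpha$ has unit index
$n_m=(\OF_L^\times:\OF_m^\times)=(q-\eps)q^{m-1}$ for $m>0$, and $n_0=1$.

A lattice is never the union of two proper subgroups. So a sublattice of $\OF_L$
either lies in a maximal ideal or contains a unit $\zeta$. In the second case it
equals $\zeta\OF_m$, where $q^m$ is its index. Every lattice in $L$ can be
scaled so as to generate the ideal $\OF_L$, and is therefore a multiple of a
unique $\OF_m$. Let $K=\GSp_4(\OF)$. Applying this to the lattice $A\OF^2$ in the
Iwasawa decomposition $h\in U\mm(A,\mu)K$, we recover \cite[(3.4.2)]{Fu}:
\begin{equation}\label{decomp}
 H=\bigsqcup_{l\in\Z,\ m\geq0}R\,h(l,m)K,\qquad
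 h(l,m)=\diag(\varpi^{2m+l},\varpi^{m+l},1,\varpi^m).
\end{equation}
Here $l+m$ is the valuation of $\det(A)/\mu$. Give $K$ and $R\cap K$ volume one.
For $h=h(l,m)$ we have $R\cap hKh^{-1}=\OF_m^\times\cdot h(U\cap K)h^{-1}$, and
conjugation by $h$ scales the three coordinates of $U$ by $\varpi^{2m+l}$,
$\varpi^{m+l}$ and $\varpi^l$. Thus
\begin{equation}\label{volume}
 \vol(R\backslash R\,h(l,m)K)=n_mq^{3l+3m}.
\end{equation}

\subsection{The spherical Bessel function}\label{besselsec}
Let $\pi$ be the spherical constituent of an unramified principal series
$\chi_1\times\chi_2\rtimes\sigma$ of $H$. Its Satake parameters
$\gamma_1,\ldots,\gamma_4$ are the values at $\varpi$ of $\chi_1\chi_2\sigma$,
$\chi_1\sigma$, $\sigma$, $\chi_2\sigma$. Put
$$
 \omega=\omega_\pi(\varpi)=\gamma_1\gamma_3=\gamma_2\gamma_4,\qquad
 \lambda_1=q^{3/2}(\gamma_1+\gamma_3),\qquad\lambda_2=q^{3/2}(\gamma_2+\gamma_4).
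$$
Let $\Lambda$ be unramified with $\Lambda|_{F^\times}=\omega_\pi$. Both
conditions are forced by the normalization $B(1)=1$ in Theorem 1. Let
$\xi=\sum\Lambda(\mathfrak q)$, summed over the ideals $\mathfrak q$ of index $q$
in $\OF_L$, and put
$$
 Q_\Lambda(y)=1-\xi q^{-2}y+\eps\omega q^{-4}y^2,\qquad
 Q_\pi(y)=\prod_{i=1}^4(1-\gamma_iq^{-3/2}y).
$$
Thus $Q_\Lambda(q^{2-s})^{-1}=L(s,\AI(\Lambda))$ and
$Q_\pi(q^{3/2-s})^{-1}=L(s,\pi)$, where $\AI$ denotes automorphic induction.

We recall the standard coset representatives for the two basic Hecke operators;
see \cite[Sect.\ 6.1]{RS}. Let $h_1=h(1,0)$. Let $g$ run through $q+1$ elements
$\mm(A,\varpi)$ such that $A\OF^2$ runs through the sublattices of index $q$ in
$\OF^2$. The letter $u$ stands for elements of $U\cap K$ whose values will not
matter.
\begin{itemize}
 \item $Kh(1,0)K/K$ is represented by $q^3$ elements $uh_1$, by
  $\varpi h_1^{-1}$, and by $q$ elements $ug$ for each $g$.
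 \item $Kh(0,1)K/K$ is represented by $q^3$ elements $uh_1g$ and the element
  $\varpi h_1^{-1}g$ for each $g$, and by the elements $\varpi\uu(\varpi^{-1}X)$,
  where $X$ runs through the $q^2-1$ symmetric matrices of rank one modulo $\p$.
\end{itemize}
The normalized spherical vector $\varphi$ of $\chi_1\times\chi_2\rtimes\sigma$
is left $U$-invariant. It satisfies
$q^3\varphi(h_1h)+\varphi(\varpi h_1^{-1}h)=\lambda_1\varphi(h)$ and, taking $A$
upper triangular, $q\sum_g\varphi(g)=\lambda_2$. The two Hecke eigenvalues of
$\pi$ are therefore
\begin{equation}\label{eigenvalues}
 \lambda_1+\lambda_2\qquad\text{and}\qquad q^{-1}\lambda_1\lambda_2+\omega(q^2-1).
\end{equation}

\begin{lemma}\label{bessellemma}
 {\rm(Andrianov, Sugano)} Let $B$ be a right $K$-invariant Bessel function with
 the Hecke eigenvalues (\ref{eigenvalues}), and write $B(l,m)=B(h(l,m))$. Then
 $B(l,m)=0$ for $l<0$, and
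 $$
  \BB(y):=\sum_{l\geq0}B(l,0)y^l=B(1)\,\frac{Q_\Lambda(y)}{Q_\pi(y)}.
 $$
 Moreover, $B$ is determined by $B(1)$, and $B(l,m)=O(M^{l+m})$ for some $M>0$.
\end{lemma}
{\bf Proof.} For $l<0$ the character $\theta$ is non-trivial on
$h(l,m)(U\cap K)h(l,m)^{-1}$, because $c$ is a unit. This gives the vanishing.

Put $C(l,m)=q\sum_gB(h(l,m)g)$. This is a sum over the sublattices of index $q$
in $\OF_m$. Those containing a unit are unit multiples of $\OF_{m+1}$. The others
are the ideals $\mathfrak q$ if $m=0$, and the maximal ideal $\varpi\OF_{m-1}$ if
$m>0$. Hence
\begin{equation}\label{Cformula}
 C(l,m)=\begin{cases}
  q(q-\eps)B(l-1,1)+q\xi B(l,0)&\text{if }m=0,\\
  q^2B(l-1,m+1)+q\omega B(l+1,m-1)&\text{if }m>0.\end{cases}
\end{equation}
For $l,m\geq0$, conjugation by $h(l,m)$ maps $U\cap K$ into itself, so the
elements $u$ drop out of the Hecke relations. These become
\begin{align}
 (\lambda_1+\lambda_2)B(l,m)&=q^3B(l+1,m)+\omega B(l-1,m)+C(l,m),\label{hecke1}\\
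 \lambda_1\lambda_2B(l,0)&=q^3C(l+1,0)+\omega C(l-1,0)
  -\delta_{l,0}\,\omega q^2(q-\eps)B(1).\label{hecke2}
\end{align}
The last term comes from the sum $\sum_X\psi(\varpi^{l-1}\tr(SX))$, which is
$q^2-1$ for $l>0$. For $l=0$, write $X$ as a non-zero multiple of $x\,{}^tx$. The
norm form modulo $\p$ has $1+\eps$ isotropic lines, so the sum is
$(1+\eps)(q-1)-(q-\eps)=(q^2-1)-q(q-\eps)$.

Let $\mathcal C(y)=\sum_{l\geq0}C(l,0)y^l$ and $\Delta(y)=q^3y^{-1}+\omega y$. By
(\ref{Cformula}), $C(-1,0)=0$ and $C(0,0)=q\xi B(1)$. So (\ref{hecke1}) for $m=0$
and (\ref{hecke2}) say that
\begin{align*}
 (\lambda_1+\lambda_2)\BB&=\Delta\BB+\mathcal C-q^3y^{-1}B(1),\\
 \lambda_1\lambda_2\BB&=\Delta\mathcal C-\big(q^4\xi y^{-1}+\omega q^2(q-\eps)\big)B(1).
\end{align*}
Eliminating $\mathcal C$ gives
\begin{equation}\label{quadratic}
 q^{-6}y^2(\Delta(y)-\lambda_1)(\Delta(y)-\lambda_2)\,\BB(y)=B(1)Q_\Lambda(y),
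\end{equation}
and the factor in front of $\BB(y)$ is $Q_\pi(y)$. This also proves the last two
assertions for $m=0$. They follow for all $m$ by induction, since (\ref{hecke1})
at $(l+1,m)$ expresses $B(l,m+1)$ as a combination, with bounded coefficients, of
at most four values $B(l',m')$ with $l'\leq l+2$ and $m'\leq m$.\qed

\vspace{1ex}
From now on $B$ is the spherical Bessel function of $\pi$ with $B(1)=1$.

\subsection{The function $W^\#$ and its averages}\label{sectionsec}
Let $\tau=\Omega\St_{\GL(2)}$ with $\Omega$ unramified. Its normalized newform
$W^{(0)}\in V_\tau$ is fixed by
$\Gamma_0(\p)=\GL_2(\OF)\cap\mat{\OF}{\OF}{\p}{\OF}$ and satisfies (see \cite{Sc})
\begin{equation}\label{newform}
 W^{(0)}(\diag(\varpi^l,1))=q^{-l/2}\beta^l\quad(l\geq0),\qquad
 \beta=q^{-1/2}\Omega(\varpi).
\end{equation}
No non-zero vector of $\tau$ is fixed by $\SL_2(\OF)$. Indeed, the Steinberg
representation consists of the locally constant functions on $\mathbb P^1(F)$
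modulo constants, and the compact group $\SL_2(\OF)$ is transitive on
$\mathbb P^1(F)$.

Let $\chi_0$ be any extension of $\omega_\tau$ that is trivial on $1+\P$. Then
$\chi$ is trivial on $\OF^\times(1+\P)$. Put
$$
 K^\#=\Big\{k\in G\cap\GL_4(\OF_L):\ k\equiv
 \left[\begin{smallmatrix}1&0&*&*\\ *&*&*&*\\0&0&*&*\\0&0&0&1\end{smallmatrix}\right]
 \bmod\P\Big\}.
$$
Let $f$ be the section supported on $PK^\#$ with
$$
 f(pk)=\rho_s(p)W^{(0)}\qquad(p\in P,\ k\in K^\#).
$$
This is well defined, because $p\in P\cap K^\#$ has $p_{11},p_{44}\in1+\P$ and
$p'\in p_{44}\Gamma_0(\p)$. The group $K^\#$ and the resulting function $W^\#$
are those of \cite[Sects.\ 3.3, 3.4]{PS1}.

We have $\eta h(l,m)=h(l,m)\eta_m$ with
$\eta_m=\mm(\mat{1}{0}{\varpi^m\alpha}{1},1)$. Define
\begin{equation}\label{vm}
 v_m=\int\limits_Kf(\eta_mk)\,dk\ \in V_\tau.
\end{equation}

\begin{lemma}\label{averagelemma}
 We have $v_m=0$ for $m>0$, and $v_0=\kappa W^{(0)}$ with
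 $$
  \kappa=\frac{(q-1)(q-\eps)}{(q+1)(q^4-1)}.
 $$
\end{lemma}
{\bf Proof.} Let $m>0$. Then $k^{-1}\eta_mk\equiv1\bmod\P$ for $k\in K$, so
$f(\eta_mk)=f(k)$ and $v_m=\int_Kf(k)\,dk$. The group $P\cap K$ contains a copy
of $\SL_2(\OF)$, in rows and columns $2$ and $4$, on which $\rho_s=\tau$. By
left invariance of $dk$ this group fixes $v_m$. Hence $v_m=0$.

Now let $m=0$. The third row of $\eta k$ is
$r(k)=(k_{3j}-\bar\alpha k_{4j})_{1\leq j\leq4}$. Put
$$
 K'=\{k\in K:\ r(k)\equiv(0,0,\text{unit},*)\bmod\P\}.
$$
If $\eta k\in pK^\#$ with $p\in P$, then $p\in\GL_4(\OF_L)$, and comparing third
rows shows that $k\in K'$. So $f(\eta k)=0$ for $k\notin K'$.

We claim that $f(\eta k)=W^{(0)}$ for $k\in K'$. By (\ref{Tequiv}), multiplying
$k$ on the left by $\zeta\in\OF_L^\times\subset T$ leaves $f(\eta k)$ unchanged
and multiplies $r(k)$ by $\bar\zeta$. We may thus assume $r(k)\equiv(0,0,1,*)$.
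Since $1,\bar\alpha$ is a basis of $\OF_L/\P$, the entries
$k_{31},k_{32},k_{41},k_{42},k_{43}$ then lie in $\p$. So does $k_{12}$, as $k$
is a symplectic similitude. Hence $k\in\delta K^\#$ with
$\delta=\diag(k_{11},k_{44}^{-1},k_{11}^{-1},k_{44})$. Since
$\delta^{-1}\eta\delta\in K^\#$, we get $f(\eta k)=\rho_s(\delta)W^{(0)}=W^{(0)}$.

It remains to find the volume of $K'$. The two zeros in $r(k)$ say that the
lower left block of $k$ vanishes modulo $\p$. This defines a subgroup of index
$(q+1)(q^2+1)$, the number of Lagrangian planes in $(\OF/\p)^4$. The lower right
block maps this subgroup onto $\GL_2(\OF/\p)$, so on it
$k_{33}-\bar\alpha k_{43}$ is equidistributed among the $q^2-1$ non-zero elements
of $\OF_L/\P$. Therefore
$$
 \vol(K')=\frac1{(q+1)(q^2+1)}\cdot\frac{(q-1)(q-\eps)}{q^2-1}=\kappa,
$$
as required.\qed

\subsection{Main local theorem}
Since $B$ is right $K$-invariant, (\ref{decomp}) and (\ref{volume}) give
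\begin{align}\label{series}
 Z(s)&=\sum_{l,m\geq0}n_mq^{3l+3m}B(l,m)\,\big(\rho_s(h(l,m))v_m\big)(1)\nonumber\\
 &=\sum_{l,m\geq0}n_mB(l,m)\,\big(q^{3/2-3s}\chi(\varpi)\big)^l
  \big(q^{-6s}(\chi^2\omega_\tau)(\varpi)\big)^m\,v_m(\diag(\varpi^l,1)).
\end{align}
The integral converges absolutely for large ${\rm Re}(s)$. Indeed, $f(\eta_mk)$
ranges over a finite set of Whittaker functions independent of $s$, each grows at
most exponentially along $\diag(\varpi^l,1)$, and $B(l,m)=O(M^{l+m})$.

Put $y=q^{1-3s}\chi(\varpi)\beta$. We have
$\tilde\pi\cong\omega_\pi^{-1}\pi$, $\tilde\tau\cong\omega_\tau^{-1}\tau$,
$\chi|_{F^\times}=(\omega_\pi\omega_\tau)^{-1}$ and
$L(s,\tau)=(1-\beta q^{-s})^{-1}$. So the two Euler factors in Theorem 1 are
\begin{equation}\label{Lfactors}
 L(3s+\tfrac12,\tilde\pi\times\tilde\tau)=Q_\pi(y)^{-1},\qquad
 L(3s+1,\tau\times\AI(\Lambda)\times\chi|_{F^\times})=Q_\Lambda(y)^{-1}.
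\end{equation}

\begin{theorem}\label{localthm}
 Let $\pi$ be unramified, with arbitrary central character, and let
 $\tau=\Omega\St_{\GL(2)}$ with $\Omega$ unramified. For $B$ and $W^\#$ as above
 and ${\rm Re}(s)$ large,
 $$
  Z(s)=\frac{q(q-1)}{(q+1)(q^4-1)}\Big(1-\Big(\frac L\p\Big)q^{-1}\Big)
  \frac{L(3s+\frac12,\tilde\pi\times\tilde\tau)}
  {L(3s+1,\tau\times\AI(\Lambda)\times\chi|_{F^\times})}.
 $$
\end{theorem}
{\bf Proof.} By Lemma \ref{averagelemma} and (\ref{newform}), the series
(\ref{series}) is $\kappa\BB(y)$. Apply Lemma \ref{bessellemma} and
(\ref{Lfactors}).\qed

\subsection{The unramified case}\label{unramsec}
For the global theorem we also need the case where $\tau$ and $\chi_0$ are
unramified. Here $f$ is right invariant under $G\cap\GL_4(\OF_L)$, and
$f(1)=W^{(0)}$ is the normalized spherical vector. If $\beta_1,\beta_2$ are the
Satake parameters of $\tau$, then
$W^{(0)}(\diag(\varpi^l,1))=q^{-l/2}\sum_{i=0}^l\beta_1^i\beta_2^{l-i}$. The
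Euler factors are the products of those in (\ref{Lfactors}) over
$y=y_1,y_2$, where $y_j=q^{1-3s}\chi(\varpi)\beta_j$.

\begin{theorem}\label{unramthm}
 {\rm(Furusawa)} For unramified data and ${\rm Re}(s)$ large,
 $$
  Z(s)=\big(1-\chi(\varpi)q^{-6s-1}\big)\frac{L(3s+\frac12,\tilde\pi\times\tilde\tau)}
  {L(3s+1,\tau\times\AI(\Lambda)\times\chi|_{F^\times})}.
 $$
\end{theorem}
{\bf Proof.} Formula (\ref{series}) holds with $v_m=W^{(0)}$ for all $m$. In
terms of $\FF(x,y)=\sum_{l,m\geq0}n_mB(l,m)x^my^l$, it reads
$$
 Z(s)=\frac{y_1\FF(x,y_1)-y_2\FF(x,y_2)}{y_1-y_2},\qquad x=q^{-2}y_1y_2.
$$
The right side is a power series in $y_1,y_2$, which we may treat as
indeterminates. Multiply (\ref{hecke1}) by $n_mx^my^l$, insert (\ref{Cformula}),
and sum over $l,m\geq0$. The result is
$$
 (\lambda_1+\lambda_2)\FF=\Delta(y)\FF+q\xi\BB(y)+\frac{qy}x\big(\FF-\BB(y)\big)
 +\frac{q\omega x}y\big(q\FF-\eps\BB(y)\big)-\frac{\mathcal R(x)}y,
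$$
where $\mathcal R(x)$ collects the boundary terms $B(0,m)$ and does not depend on
$y$. Take $y=y_1$ and $x=q^{-2}y_1y_2$, so that
$qy/x+q^2\omega x/y=\Delta(y_2)$. Write $\Delta_j=\Delta(y_j)$ and
$\Theta=\Delta_1+\Delta_2-\lambda_1-\lambda_2$. Using (\ref{quadratic}), we obtain
\begin{align*}
 \Theta\,y_1\FF(x,y_1)-\mathcal R(x)&=q^3y_1y_2^{-1}\BB(y_1)Q_\Lambda(y_2)\\
 &=q^{-3}y_1y_2\,\BB(y_1)\BB(y_2)\,(\Delta_2-\lambda_1)(\Delta_2-\lambda_2).
\end{align*}
Subtract the same identity with $y_1$ and $y_2$ interchanged. The term
$\mathcal R(x)$ cancels, and the two quadratic factors differ by
$\Theta(\Delta_2-\Delta_1)$. Hence
$$
 Z(s)=q^{-3}y_1y_2\,\frac{\Delta_2-\Delta_1}{y_1-y_2}\,\BB(y_1)\BB(y_2)
 =(1-q^{-3}\omega y_1y_2)\,\BB(y_1)\BB(y_2).
$$
Since $q^{-3}\omega y_1y_2=\chi(\varpi)q^{-6s-1}$, Lemma \ref{bessellemma}
completes the proof.\qed

\section{Local archimedean theory}\label{archsec}
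\subsection{The functions $B$ and $W^\#$}\label{archvectorsec}
Let $F=\R$ and $\psi(x)=e^{-2\pi ix}$. Suppose that $c=1$ and $D=-d>0$, so that
$S$ is positive definite and $L=\C$. Let $I=i1_2$. For $g\in G$ with blocks
$\mat{g_1}{g_2}{g_3}{g_4}$ and $\mu(g)>0$, put $j(g)=\det(g_3I+g_4)$ and
$g\langle I\rangle=(g_1I+g_2)(g_3I+g_4)^{-1}$. Let $K_\infty$ be the compact
group defined by $\mu(g)=1$ and $g\langle I\rangle=I$.

Take $\Lambda=1$. The Bessel function belonging to Siegel modular forms of
weight $l$ vanishes for $\mu(h)<0$, and for $\mu(h)>0$ it is
\begin{equation}\label{realB}
 B(h)=\mu(h)^l\,\overline{j(h)}^{\,-l}\,e^{-2\pi i\,\tr(S\overline{h\langle I\rangle})}.
\end{equation}

Let $\tau$ be a generic irreducible representation of $\GL_2(\R)$ containing a
vector $W^{(0)}$ of weight $l$. Write $\omega_\tau(t)=t^\nu$ for $t>0$, and let
the Casimir operator act by $-(\frac14+(\frac r2)^2)$. In terms of the classical
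Whittaker function we have, for some constant $a^+$,
\begin{equation}\label{realW}
 W^{(0)}(\diag(t,1))=a^+(4\pi t)^{\nu/2}\,W_{\frac l2,\frac{ir}2}(4\pi t)\qquad(t>0).
\end{equation}
Extend $\omega_\tau$ by $\chi_0(\zeta)=\zeta^{-l}$ for $|\zeta|=1$, and put
$$
 f(pk)=j(k)^{-l}\rho_s(p)W^{(0)}\qquad(p\in P,\ k\in K_\infty).
$$
This is well defined. The group $P\cap K_\infty$ is generated by $\SO(2)$ and the
matrices $\diag(\zeta_1,\zeta_2,\zeta_1,\zeta_2)$ with $|\zeta_i|=1$, and both
act on $W^{(0)}$ through $j^{-l}$.

\subsection{The local archimedean integral}
The integrand of $Z(s)$ is right invariant under $K_\infty\cap H$, so it suffices
to evaluate it at $h=\mm(A,1)$ with $A$ real and $\det A>0$. Put
$$
 Y=A\,{}^t\!A,\qquad\lambda=\det A,\qquad t=\tr(SY)=\sqrt D\,\lambda u.
$$
Then $Y/\lambda$ is a point of the hyperbolic plane, on which $T$ acts by
rotations, and $u\geq1$ is the hyperbolic cosine of its distance from their
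center. The invariant measure $\det(Y)^{-3}dY$ thus gives a multiple of
$\lambda^{-4}d\lambda\,du$ on the quotient. As in \cite[Sect.\ 4.4]{PS1}, we
normalize it to be $\pi\lambda^{-4}d\lambda\,du$.

\begin{theorem}\label{archthm}
 If ${\rm Re}(6s+l-\nu)>1$ and ${\rm Re}(3s+l-1\pm\frac{ir}2-\frac\nu2)>0$, then
 $$
  Z(s)=\frac{a^+}2\pi D^{-3s-\frac l2+\frac\nu2}(4\pi)^{-3s+\frac32-l+\nu}\,
  \frac{\Gamma(3s+l-1+\frac{ir}2-\frac\nu2)\Gamma(3s+l-1-\frac{ir}2-\frac\nu2)}
  {\Gamma(3s+\frac{l+1-\nu}2)}.
 $$
\end{theorem}
{\bf Proof.} We have $B(h)=\lambda^le^{-2\pi t}$. The matrix
$\mat{1}{0}{\alpha}{1}A$ has determinant $\lambda$, and its second row has
squared length $t$. So it equals $\mat{\lambda/\sqrt t}{*}{0}{\sqrt t}k_0$ with
$k_0\in\SU(2)$. Since $\mm(k_0,1)$ lies in $K_\infty$ and has $j=1$,
$$
 W^\#(\eta h,s)=(\lambda^2/t)^{3s+3/2}\lambda^{-\nu}\,W^{(0)}(\diag(t,1)).
$$
In the variables $u$ and $t$ the integral separates:
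$$
 Z(s)=\pi\int\limits_1^\infty(\sqrt D\,u)^{-6s-l+\nu}du\ \int\limits_0^\infty
 t^{3s+l-\nu-3/2}\,W^{(0)}(\diag(t,1))\,e^{-2\pi t}\,\frac{dt}t.
$$
The first integral is $D^{-3s-l/2+\nu/2}/(6s+l-\nu-1)$. In the second, insert
(\ref{realW}) and use the formula \cite[p.\ 316]{MOS}
$$
 \int\limits_0^\infty W_{\frac l2,\frac{ir}2}(x)e^{-x/2}x^z\,\frac{dx}x
 =\frac{\Gamma(z+\frac{1+ir}2)\Gamma(z+\frac{1-ir}2)}{\Gamma(z+1-\frac l2)},
 \qquad{\rm Re}\big(z+\tfrac{1\pm ir}2\big)>0,
$$
with $z=3s+l-\frac{\nu+3}2$. The assertion follows, since
$6s+l-\nu-1=2(z+1-\frac l2)$.\qed

\section{Modular forms}\label{globalsec}
We now regard $G$, $H$, $P$ and $R$ as algebraic groups over $\Q$. Let $\psi$ be
the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{-2\pi ix}$.

\subsection{Siegel modular forms, Maa{\ss} forms and Eisenstein series}\label{globaldatasec}
Let $\Phi$ be a cuspidal Hecke eigenform of weight $l$ for $\SSp_4(\Z)$, with
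Fourier coefficients $a(\,\cdot\,,\Phi)$. The two assumptions of \cite{PS1} are
that some coefficient of fundamental discriminant $-D$ is non-zero, and that the
number of roots of unity in $L=\Q(\sqrt{-D})$ divides $l$. In particular $l$ is
even. Choose $S$ with $c=1$, $b\in\{0,1\}$, $a\in\Z$ and $d=-D$. The conditions of
Sect.\ \ref{latticesec} then hold at every prime.

Let $\phi$ be the automorphic form of full level on $H(\A)$ that equals
$\mu(h)^lj(h)^{-l}\Phi(h\langle I\rangle)$ for $h\in H(\R)$ with $\mu(h)>0$. Let
$\pi_\Phi$ be an irreducible constituent of the representation it generates. Let
the ideles $t_i$ represent the ideal classes of $L$, and let $S_i$ represent the
corresponding classes of positive binary forms of discriminant $-D$. By the first
assumption there is an ideal class character $\Lambda$ with
$$
 a(\Lambda):=\sum_i\Lambda(t_i)\,a(S_i,\Phi)\neq0.
$$
Put
$$
 B_{\bar\phi}(h)=\int\limits_{\A^\times R(\Q)\backslash R(\A)}
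 (\Lambda\otimes\theta)(r)^{-1}\bar\phi(rh)\,dr,
$$
where the total volume is the class number. Inserting the Fourier expansion of
$\Phi$ shows that the restriction of $B_{\bar\phi}$ to $H(\R)$ is
$\overline{a(\Lambda)}B_\infty$, with $B_\infty$ the function (\ref{realB}); see
\cite[(1-17), (1-19), (1-26)]{Su}. The Hecke eigenvalues of $\phi$ are real, so
in each $p$-adic variable $B_{\bar\phi}$ satisfies the hypotheses of Lemma
\ref{bessellemma} for $\pi_{\Phi,p}$. By the uniqueness in that lemma,
\begin{equation}\label{Bfactor}
 B_{\bar\phi}(h)=\overline{a(\Lambda)}\,B_\infty(h_\infty)\prod_{p<\infty}B_p(h_p),
 \qquad B_p(1)=1.
\end{equation}

Let $N$ be square-free, and let $\Psi$ be a cuspidal Maa{\ss} newform of weight
$l_1$ for $\Gamma_0(N)$, with Laplace eigenvalue $\frac14+(\frac r2)^2$. The
associated representation $\tau_\Psi$ has trivial central character. It is
unramified at $p\nmid N$ and an unramified twist of the Steinberg representation
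at $p\mid N$. If $\tau_{\Psi,\infty}$ is a discrete series representation of
lowest weight $l_2$, suppose as in \cite{PS1} that $l_2\leq l$ and $l_2\leq l_1$.
Raising or lowering operators turn $\Psi$ into a form of weight $l$,
$$
 \Psi_l(x+iy)=\sum_{n\neq0}c(n)\,W_{{\rm sgn}(n)\frac l2,\frac{ir}2}(4\pi|n|y)\,e^{2\pi inx}.
$$
The adelic $\psi^{-1}$-Whittaker function of $\Psi_l$ is the product of the local
functions $W^{(0)}$ used above, with $\nu=0$ and $a^+=c(1)$. We have $c(1)\neq0$.
Otherwise the $\mathfrak{sl}_2$-module generated by the weight $l$ vector would
consist of Whittaker functions vanishing on $\GL_2(\R)^+$. But this module is
either all of $\tau_{\Psi,\infty}$ or contains the holomorphic vector, whose
value at $\diag(t,1)$ is $t^{l_2/2}e^{-2\pi t}$ for $t>0$.

By the second assumption, the character $(\zeta/|\zeta|)^{-l}$ of $\C^\times$
extends trivially to $L^\times\C^\times\hat\OF_L^\times$. Extend it further, from
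this subgroup of finite index, to a character $\chi_0$ of $\A_L^\times$. Then
$\chi_0$ and $\chi$ are unramified at all finite places and trivial on
$\A^\times$. The tensor product of the local sections of Sects.\
\ref{sectionsec}, \ref{unramsec} and \ref{archvectorsec} takes values in the
Whittaker model of $\tau_\Psi$. Passing to the corresponding cusp forms and
evaluating at $1$ gives a scalar function $f_\Lambda(g,s)$ on
$P(\Q)\backslash G(\A)$. For large ${\rm Re}(s)$ put
$$
 E(g,s)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}f_\Lambda(\gamma g,s).
$$

\subsection{The global integral}
Let $Z(s)$ be the integral (\ref{globalZ}), for the measure determined by the
above measures on $R(\A)\backslash H(\A)$ and $\A^\times R(\Q)\backslash R(\A)$.
Furusawa's basic identity \cite[Theorem 2.4]{Fu} holds for every section. It
states that, for large ${\rm Re}(s)$, $Z(s)$ equals the absolutely convergent
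integral
\begin{equation}\label{basic}
 \int\limits_{R(\A)\backslash H(\A)}W_\Lambda(\eta h,s)B_{\bar\phi}(h)\,dh,\qquad
 W_\Lambda(g,s)=\int\limits_{\Q\backslash\A}f_\Lambda(\uu(\mat{0}{0}{0}{x})g,s)\psi(x)\,dx.
\end{equation}

\begin{theorem}\label{globalthm}
 For $\Phi$, $\Psi$ and $\Lambda$ as in Sect.\ \ref{globaldatasec},
 $$
  Z(s)=\kappa_\infty\kappa_N\,\frac{L(3s+\frac12,\pi_\Phi\times\tau_\Psi)}
  {\zeta(6s+1)L(3s+1,\tau_\Psi\times\AI(\Lambda))},
 $$
 where
 \begin{align*}
  \kappa_\infty&=\frac12\,\overline{a(\Lambda)}\,c(1)\,\pi D^{-3s-\frac l2}
   (4\pi)^{-3s+\frac32-l}\,
   \frac{\Gamma(3s+l-1+\frac{ir}2)\Gamma(3s+l-1-\frac{ir}2)}{\Gamma(3s+\frac{l+1}2)},\\
  \kappa_N&=\prod_{p\mid N}\frac{p(p-1)}{(p+1)(p^4-1)}
   \Big(1-\Big(\frac Lp\Big)p^{-1}\Big)(1-p^{-6s-1})^{-1}.
 \end{align*}
\end{theorem}
{\bf Proof.} By construction, $W_\Lambda$ is the product of the local functions
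$W^\#$. By (\ref{Bfactor}) and (\ref{basic}), $Z(s)$ is $\overline{a(\Lambda)}$
times the product of the local integrals. These are given by Theorem
\ref{localthm} for $p\mid N$, by Theorem \ref{unramthm} for $p\nmid N$, and by
Theorem \ref{archthm} at infinity. Both representations have trivial central
character and are thus self-dual, and $\chi$ is trivial on $\A^\times$. Finally,
$$
 \prod_{p\nmid N}(1-p^{-6s-1})=\zeta(6s+1)^{-1}\prod_{p\mid N}(1-p^{-6s-1})^{-1}.
$$
This proves the formula for large ${\rm Re}(s)$, and it extends to all $s$ by the
meromorphic continuation of $E(g,s)$.\qed

\vspace{2ex}
{\bf Remark:} In \cite[Sect.\ 5.4]{PS1} this theorem is combined with
algebraicity results of Harris, Garrett and Shimura to obtain a special value of
$L(s,\pi_\Phi\times\tau_\Psi)$. Our Eisenstein series is the one used there, so
that application is unchanged, and we do not repeat it.

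\end{document}
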